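\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[The determinant under conic degeneration]{An exact formula for the determinant of the Hodge Laplacian under conic degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determinant of the Hodge Laplacian on closed manifolds $\Omega_\e$ which degenerate to a manifold with a conical singularity. It was described up to $o(1)$ by Sher for functions, and by Guillarmou and Sher for forms in odd dimensions under a spectral Witt condition. We prove an identity which holds for every $\e$, in every dimension and degree, with no condition on the cross-section. It gives a convergent expansion with an explicit leading term, a topological criterion for the appearance of a term $\log|\log\e|$, and the size of the error in Sher's formula. We then show that the leading asymptotics persist when the metrics are only asymptotically conic.
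\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq2$ and a closed Riemannian manifold $(N,g_N)$ of dimension $n-1$, which need not be connected or orientable. Write $C_N$ for $(0,\infty)\times N$ with the metric $g_C=dr^2+r^2g_N$. A conic degeneration is built from two spaces. The first, $\Omega_0$, is the union of a compact manifold with boundary and the part $\{r\leq2\}$ of $C_N$. The second, $Z$, is the union of a compact manifold with boundary and the part $\{r\geq1/2\}$ of $C_N$. Put $X=Z\setminus\{r>1\}$ and $K=\Omega_0\setminus\{r<1\}$. For $0<\e\leq1$ we form the closed manifold
\[
\Omega_\e=\e X\ \cup\ \big(C_N\cap\{\e\leq r\leq1\}\big)\ \cup\ K ,
\]
where $\e X$ is $X$ with all lengths multiplied by $\e$.

Let $E$ be a flat unitary bundle on $\Omega_1=X\cup K$. Radial parallel transport extends it to all of these spaces. Our subject is the zeta-regularized determinant, with zero eigenvalues omitted, of the Hodge Laplacian $\Delta^q_{\Omega_\e}$ on $E$-valued $q$-forms.

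\subsection{Motivation}
These determinants are the factors of the analytic torsion \cite{rs}, and conic degeneration is a way of comparing the torsion of smooth and singular spaces. It is also the geometry behind many gluing constructions. Such examples tend to fall outside the known results. For instance, an ALE space glued into a four-dimensional orbifold gives a family which is even-dimensional and only asymptotically conic. One would like a formula without such restrictions, in which every term is explicit.

\subsection{Prior work}
Spectral convergence under conic degeneration was studied by Degeratu--Mazzeo and Rowlett \cite{row}. Ann\'e and Takahashi \cite{at} found the limiting spectrum on forms. They showed that $X$ selects a self-adjoint extension on $\Omega_0$, and that finitely many positive eigenvalues may tend to zero.

For functions, Sher \cite{s2} proved that $\log\det\Delta_{\Omega_\e}$ is an explicit quadratic polynomial in $\log\e$, up to $o(1)$. Its constant term is $\log\det\Delta_{\Omega_0}+\log\det\Delta_Z$, where the second determinant is the renormalized one of \cite{s1}. He expected a full polyhomogeneous expansion of the long-time contribution, and proposed the extension to forms.

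Guillarmou and Sher \cite{gs} made that extension when $n$ is odd and $\Delta_N$ has no spectrum in $[0,3/4]$ on forms of degree $(n-1)/2$. Their error is again $o(1)$. Their formula also contains the logarithms of the small eigenvalues as unevaluated terms, which they single out as the main remaining obstacle. Lye and Vertman \cite{lv} used a gluing formula to describe the analytic torsion in terms of norms on $L^2$-cohomology, without the spectral condition of \cite{gs}. Their result concerns the alternating product and not the individual determinants.

\subsection{Main results}\label{sec:results}
Let $\cH^q$ be the space of harmonic $E$-valued $q$-forms on $N$. Let $W_X^q,W_K^q\subset\cH^q$ be the images of $H^q(X;E)$ and $H^q(K;E)$ under restriction.

On $\Omega_0$ and $C_N$ we give $d$ its maximal $L^2$ domain, with one exception. In degree $q=(n-1)/2$, we require the harmonic component of the tangential part to tend to an element of $W_X^q$ as $r\to0$. This is one of Cheeger's ideal boundary conditions. We set $\Delta=dd^*+d^*d$; on functions this is the Friedrichs extension. We use the following standard facts \cite{ch1,ch2,bl,le}. These domains form a Hilbert complex. The heat operator on $\Omega_0$ is trace class. The Hodge star intertwines the Laplacian defined by a subspace $W\subset\cH^{(n-1)/2}$ with the Laplacian on $E\otimes o$ defined by $*_NW^\perp$, where $o$ is the orientation bundle.

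Heat kernels on $q$-forms are denoted by $H_q$. Let $L_q$ be the integral over $\{r=1\}$ of the coefficient of $t^0$ in $\tr H_q^{C_N}(t,z,z)$. The zeta function of $\Omega_0$ has a pole at $s=0$ if $L_q\neq0$. As in \cite{s2}, $\zeta(0)$ and $-\log\det$ then mean the Laurent coefficients of $s^0$ and $s^1$.

We define the determinant on $Z$ in a way which allows zero-resonances. Put
\begin{equation}\label{theta}
\Theta_q(t)=\lim_{R\to\infty}\Big(\int_{Z\setminus\{r>R\}}\tr H_q^Z(t,z,z)\,dz-\int_{C_N\setminus\{r>R\}}\tr H_q^{C_N}(t,z,z)\,dz\Big).
\end{equation}
We will see that for $\lambda>0$, after continuation to $s=0$,
\begin{equation}\label{zetaZ}
\zeta_Z^q(s,\lambda):=\frac1{\Gamma(s)}\int_0^\infty\Theta_q(t)e^{-\lambda t}t^{s-1}\,dt=-\frac{L_q}{2s}+p(\lambda)-\ell(\lambda)s+O(s^2)
\end{equation}
with $p$ a polynomial, and that there are integers $\beta,J$ with
\begin{equation}\label{ell}
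\ell(\lambda)=\beta\log\lambda+J\log\log\lambda^{-1/2}+\ell_0+o(1),\qquad\lambda\to0.
\end{equation}
We set $\log\det\Delta_Z^q=\ell_0$ and $\zeta_Z^q(0)=p(0)-\beta$. These agree with the renormalized quantities of \cite{s1,gs} whenever the renormalized heat trace is polyhomogeneous at $t=\infty$ (Section \ref{sec:identity}). Let
\[
\mathcal M_q(\e)=L_q(\log\e)^2-2\zeta_Z^q(0)\log\e+\log\det\Delta^q_{\Omega_0}+\log\det\Delta_Z^q .
\]

Four more constants are needed. For $0\leq q\leq n/2-1$, put
\[
m_q=\dim\frac{W_K^q}{W_X^q\cap W_K^q},\qquad\gamma_q=(n-2-2q)m_q,\qquad
\kappa_q=\begin{cases}\dim\cH^q/(W_X^q+W_K^q),&q=\frac n2-1,\\0,&q<\frac n2-1.\end{cases}
\]
For $h\in\cH^q$, let
\[
\Capa[h]=\begin{cases}\inf\{\|du\|^2_{L^2(Z)}:u\text{ is the pullback of $h$ for large }r\},&q<\frac n2-1,\\ \operatorname{dist}_{L^2(N)}(h,W_X^q)^2,&q=\frac n2-1.\end{cases}
\]
If $u$ is a closed form on $\Omega_0$, let $h_u\in\cH^q$ represent its restriction to $N$. Define $c_q$ to be the product of the nonzero eigenvalues of the Hermitian form $u\mapsto\Capa[h_u]$ on $\ker\Delta^q_{\Omega_0}$, relative to the $L^2$ norm. For $q=-1$ and $q=(n-1)/2$, put $m_q=\gamma_q=\kappa_q=0$ and $c_q=1$. For $q>(n-1)/2$, the four constants are those of $E\otimes o$ in degree $n-1-q$.

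Finally, consider the numbers $((q+1-n/2)^2+\mu)^{1/2}$, where $\mu$ is an eigenvalue of $\Delta_N$ on coclosed $q$-forms, and $((q-n/2)^2+\mu)^{1/2}$, where $\mu$ is an eigenvalue on closed $q$-forms. Let $\Gamma_q\ni0$ be the discrete set of sums of an even number of them.

\begin{theorem}\label{main}
For every $0\leq q\leq n$ and every $0<\e\leq1$,
\begin{equation}\label{exact}
\log\det\Delta^q_{\Omega_\e}=\mathcal M_q(\e)+\log F_q(\e)+\log F_{q-1}(\e).
\end{equation}
Here $F_{-1}=F_n=1$, and the other $F_q$ are explicit ratios of Fredholm determinants on $N$ (see \eqref{PhiPsi} and \eqref{defF}) with the following properties.

a) There is an expansion, valid on all of $(0,1]$,
\[
F_q(\e)=\sum_{\gamma\in\Gamma_q}\ \sum_{i=0}^{\dim\cH^q}C_{\gamma,i}\,\e^\gamma(\log\e)^i,\qquad\sum|C_{\gamma,i}|<\infty.
\]
Only $i=0$ occurs unless $q=n/2-1$ or $q=n/2$.

b) As $\e\to0$, we have $F_q(\e)\sim c_q\,\e^{\gamma_q}|\log\e|^{\kappa_q}$.
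\end{theorem}

Taking logarithms in a) and b) gives the following.

\begin{corollary}\label{cor}
As $\e\to0$,
\begin{equation}\label{asympt}
\log\det\Delta^q_{\Omega_\e}=\mathcal M_q(\e)+\sum_{k=q-1}^q\big(\gamma_k\log\e+\kappa_k\log|\log\e|+\log c_k\big)+o(1).
\end{equation}
The left side is polyhomogeneous at $\e=0$ if and only if $\kappa_q=\kappa_{q-1}=0$, and then its expansion converges for small $\e$. This is always the case if $n$ is odd.
\end{corollary}

In the setting of \cite{gs}, the sum in \eqref{asympt} evaluates the contribution of the small eigenvalues.

For functions the identity is especially simple. Suppose that $N$, $X$ and $K$ are connected and that $E$ is the trivial line bundle. Let $\Lambda_X$ and $\Lambda_K$ be the Dirichlet-to-Neumann operators of $X$ and $K$. On functions of mean zero on $N$, put $a=1-n/2$, $A=(a^2+\Delta_N)^{1/2}$, and
\[
S=\sqrt{2A}\,(\Lambda_X+A-a)^{-1}\sqrt{2A}-1,\qquad T=\sqrt{2A}\,(\Lambda_K+A+a)^{-1}\sqrt{2A}-1 .
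\]
Let $\nu_1>n/2-1$ be the least eigenvalue of $A$, and let $\pi$ be its eigenprojection. Put $v=(\Vol X-n^{-1}\Vol N)/\Vol\Omega_0$.

\begin{theorem}\label{scalar}
In this situation, for $0<\e\leq1$,
\[
\log\det\Delta^0_{\Omega_\e}-\mathcal M_0(\e)=\log(1+v\e^n)+\log\det(1-\e^AS\e^AT).
\]
The right side is $v\e^n-\tr(\pi S\pi T)\e^{2\nu_1}+o(\e^{\min(n,2\nu_1)})$. If $n\geq3$, the exponent $\min(n,2\nu_1)$ is optimal for every $N$: it is attained after a change of the metrics away from the conic regions.
\end{theorem}

\begin{remark}
The arXiv version of \cite{s2} has $L_0/2$ as the coefficient of $(\log\e)^2$, where we find $L_0$. That value comes from taking the residue of the renormalized zeta function at $s=0$ to be $-L_0/4$. The residue is $-L_0/2$, since it cancels that of $\zeta_{\Omega_0}$; see \eqref{cheeger}. This matters only for even $n\geq4$.
\end{remark}

The leading asymptotics do not require exact cones. Regard the metrics above as reference metrics. Let $\rho$ be the local length scale: it is $1$ on $K$ and on $X\subset Z$, it is $\e$ on $\e X$, and it is $r$ elsewhere. For a symmetric tensor $k$, write $k=\mathcal O(\eta)$ if $|\nabla^ik|\leq C_i\eta\rho^{-i}$ for every $i$.

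\begin{theorem}\label{ac}
Let $g_0$, $g_Z$ and $g_\e$ be metrics on $\Omega_0$, $Z$ and $\Omega_\e$ such that, for some $\delta>0$,
\begin{align*}
g_0-g_C&=\mathcal O(r^\delta)\quad(r\leq1),& g_\e-g_0&=\mathcal O(\e^\delta)\quad\text{on }K\cup\{r\geq\sqrt\e\},\\
g_Z-g_C&=\mathcal O(r^{-\delta})\quad(r\geq1),& g_\e-\e^2g_Z&=\mathcal O(\e^\delta)\quad\text{on }\e X\cup\{r\leq\sqrt\e\}.
\end{align*}
Then \eqref{asympt} holds for $g_\e$ in every degree, with the constants computed from $g_0$ and $g_Z$. (Divergent local terms are subtracted in \eqref{theta}; see Section \ref{sec:ac}.)
\end{theorem}

We do not claim a full expansion in this generality. All of these results rest on a gluing identity at positive spectral parameter. It involves a Fredholm determinant $D_q(\e,\lambda)$ on $N$, defined in \eqref{defD}; we put $D_{-1}=D_n=1$.

\begin{theorem}\label{gluing}
The limit \eqref{theta} exists. For each $\e\in(0,1]$, the function
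\[
\mathcal R_q(\e,t)=\Tr H_q^{\Omega_\e}(t)-\Tr H_q^{\Omega_0}(t)-\Theta_q(t/\e^2)
\]
is $O(t^\infty)$ as $t\to0$ and $O(t)$ as $t\to\infty$. For all $\lambda>0$,
\begin{equation}\label{gluingeq}
-\int_0^\infty\mathcal R_q(\e,t)e^{-\lambda t}\,\frac{dt}t=\log D_q(\e,\lambda)+\log D_{q-1}(\e,\lambda).
\end{equation}
\end{theorem}

\subsection{Outline of the proof}
In Section 2 we define $D_q$ and find its behavior as $\lambda\to0$. In Section 3 we take Theorem \ref{gluing} for granted and deduce Theorems \ref{main} and \ref{scalar}. Theorem \ref{gluing} is proved in Section 4. Section 5 derives Theorem \ref{ac} from a stability lemma, whose proof is in the Appendix.

The reduction of determinants to Dirichlet-to-Neumann operators is due to Forman \cite{fo} and Burghelea--Friedlander--Kappeler \cite{bfk}, and in the noncompact case to Carron \cite{ca}. It has been applied to cylindrical necks in \cite{lee,mm} and to excised disks in \cite{s3}. Theorem \ref{gluing} is an analogue of the relative trace formulas of obstacle scattering \cite{hsw,sw}. We apply these ideas to the graph norm of $d$, using only tangential boundary data. The low-energy analysis then becomes variational, and the long-time heat kernel of $Z$ is not needed. This is why resonances and small eigenvalues cause no difficulty.

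\section{Dirichlet-to-Neumann forms}

Fix $0\leq q\leq n-1$, put
\[
a=q+1-n/2,\qquad a'=a-1,
\]
and drop the index $q$ where possible. Let $\cE$, $\cH$ and $\cC$ denote the exact, harmonic and coexact $q$-forms on $N$. Orthogonal complements of subspaces of $\cH$ are taken in $\cH$. Choose an orthonormal basis of eigenforms $\phi_j$ of $\Delta_N$, with eigenvalues $\mu_j$, each lying in $\cE$, $W_X$, $W_X^\perp$ or $\cC$. We call these modes. For a Hermitian form $Q$, we write $Q[f]=Q(f,f)$.

\subsection{Separation of variables}
Cutting at $r=1$ gives
\[
\Omega_\e=U_\e\cup K,\qquad\Omega_0=U_0\cup K,\qquad\e Z=U_\e\cup V,\qquad C_N=U_0\cup V,
\]
where $U_1=X$. All four spaces are conic on $1/2\leq r\leq2$. For a space or a piece $Y$, let $\cD(Y)$ consist of the $q$-forms $u\in L^2$ with $du\in L^2$, subject to the ideal boundary condition if $Y$ contains the tip. For $\lambda>0$ we give it the norm $\|u\|_\lambda^2=\|du\|^2+\lambda\|u\|^2$.

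On a conic region write $u=\alpha(r)+dr\wedge\alpha_\perp(r)$, with $\alpha=\sum f_j(r)\phi_j$. Using $|\cdot|$ for the norm of $L^2(N)$, we have
\begin{equation}\label{energy}
\|u\|_\lambda^2=\int\big(|\partial_r\alpha-d_N\alpha_\perp|^2+r^{-2}|d_N\alpha|^2+\lambda|\alpha|^2+\lambda r^2|\alpha_\perp|^2\big)r^{1-2a}\,dr .
\end{equation}
Minimizing over $\alpha_\perp$ at each $r$ leaves
\begin{equation}\label{modes}
\sum_j\int w_j\Big(|f_j'|^2+\big(\lambda+\frac{\mu_j}{r^2}\big)|f_j|^2\Big)dr,\qquad
w_j=\begin{cases}r^{1-2a},&\phi_j\in\cC\oplus\cH,\\ \lambda r^{3-2a}/(\mu_j+\lambda r^2),&\phi_j\in\cE.\end{cases}
\end{equation}
In particular each $f_j$ is locally in $H^1$. We call $\sum f_j(1)\phi_j$ the \emph{trace} of $u$. Testing against finite sums of modes shows that elements of $\cD$ on two adjacent pieces glue to an element of $\cD$ exactly when their traces agree. For a piece $Y$, define
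\[
P_Y(\lambda)[f]=\min\{\|u\|_\lambda^2:u\in\cD(Y)\text{ has trace }f\},
\]
and let $\Pi_Yf$ be the minimizer. We abbreviate the subscripts $U_\e$ and $U_0$ to $\e$ and $0$. The forms $P_0$ and $P_V$ are diagonal in the modes.

\subsection{The collar estimate}
Each piece has a collar, $1/2\leq r\leq1$ or $1\leq r\leq2$. Let $\underline P_j$ be the minimum of the $j$th integral in \eqref{modes} over the collar, subject to $f_j(1)=1$. Let $\overline P_j$ be the minimum when $f_j$ must also vanish at the other end. Discarding the energy outside the collar, or extending by zero, gives
\begin{equation}\label{bracket}
\sum\underline P_j|f_j|^2\leq P_Y[f]\leq\sum\overline P_j|f_j|^2 .
\end{equation}
Put $k_j=(\lambda+\mu_j)^{1/2}$. For $k_j\geq1$, both bounds are comparable to $w_j(1)k_j$. Hence all pieces have the same Hilbert space $\mathfrak T$ of traces. Each $P_Y$ is bounded and coercive on $\mathfrak T$, locally uniformly in $\lambda>0$.

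\begin{lemma}\label{collar}
There are $c,C>0$, depending only on $n$, such that
\[
\overline P_j\leq\big(1+C(1+k_j^{-2})e^{-ck_j}\big)\underline P_j .
\]
\end{lemma}
\begin{proof}
Let $f$ be the minimizer for $\underline P_j$, and let $I(x)$ be its energy at distance more than $x$ from $r=1$. Integration by parts gives $I=w_j|ff'|$, so $I\leq-Ck_j^{-1}I'$. The far half of the collar therefore carries energy at most $e^{-ck_j}\underline P_j$. Multiplying $f$ by a fixed cutoff in that half increases this energy by a factor of at most $C(1+k_j^{-2})$.
\end{proof}

Let $Q$ be any of the four sums $P_U+P_Y$, with $U\in\{U_\e,U_0\}$ and $Y\in\{K,V\}$. Put $b_j=(P_0+P_V)[\phi_j]$, and $e_j=b_j^{-1/2}\phi_j$ for $\mu_j>0$. By \eqref{bracket}, all four sums lie between the same diagonal forms $\underline Q\leq\overline Q$. Apply the Cauchy--Schwarz inequality to $Q-\underline Q\geq0$ and use Lemma \ref{collar}. With $\theta_j=Ce^{-c\sqrt{\mu_j}}$, for new constants independent of $\e$ and $\lambda$, we obtain
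\begin{equation}\label{dominate}
|Q(e_i,e_j)-\delta_{ij}|\leq\theta_i\theta_j,\qquad|Q(h,e_j)|\leq Q[h]^{1/2}\theta_j\quad(h\in\cH).
\end{equation}
By Weyl's law $\sum\theta_j^{1/2}<\infty$. So the matrix of $Q$, in the basis formed by the $e_j$ and an orthonormal basis of $\cH$, has a Fredholm determinant $\Det Q>0$. Define
\begin{equation}\label{defD}
D_q(\e,\lambda)=\frac{\Det(P_\e+P_K)\,\Det(P_0+P_V)}{\Det(P_\e+P_V)\,\Det(P_0+P_K)} .
\end{equation}
This ratio is unchanged if the harmonic modes are also normalized by $b_j^{-1/2}$. Lemma \ref{collar} then shows that
\begin{equation}\label{Dinfty}
D_q(\e,\lambda)\to1\quad\text{as }\lambda\to\infty.
\end{equation}

We will often use the following consequence of \eqref{dominate} and dominated convergence.

\smallskip
$(*)$ \emph{Suppose that a family of matrices satisfying \eqref{dominate} converges entrywise, after the harmonic basis vectors have been multiplied by scalars depending on the parameter. Then the rescaled matrices converge in trace norm, and so their determinants converge.}

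\subsection{The low-energy limit}
For the rest of this section, let $q\leq(n-1)/2$. Thus $a<0$, $a=0$ or $a=1/2$, and $a'<0$. Define
\[
\Lambda_Y[f]=\inf\|du\|^2,\qquad M_Y[f]=\inf\{\|u\|^2:du=0\},
\]
where in both cases $u\in\cD(Y)$ has trace $f$.

Exact modes have closed extensions supported in the collar. Let $W_Y$ be the space of harmonic forms having a closed extension in $\cD(Y)$, so that $M_Y$ is defined on $\cE\oplus W_Y$. This agrees with the earlier notation for $X$ and $K$. We have $W_\e=W_X$ and $W_V=0$. Also $W_0=\cH$ if $a\leq0$, and $W_0=W_X$ if $a=1/2$.

The form $\Lambda_Y$ annihilates $\cE\oplus W_Y$. If $Y$ is $U_\e$ or $K$, then $d$ has closed range on forms with zero trace, by Hodge theory with relative boundary conditions. The infimum defining $\Lambda_Y$ is then attained, so
\begin{equation}\label{positive}
\Lambda_Y[h]>0\qquad\text{for }h\in\cH\setminus W_Y .
\end{equation}

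On conic regions both problems are governed by the integral
\[
I_a(g)=\int\big(|g'|^2+r^{-2}\langle\Delta_Ng,g\rangle\big)r^{1-2a}\,dr .
\]
By \eqref{energy}, the least value of $\|du\|^2$, given the coclosed part $g$ of $\alpha$, is $I_a(g)$. A closed form has $\alpha=\Delta_N^{1/2}g(r)+h$, with $g$ exact and $h\in\cH$ constant. The least value of $\|u\|^2$ is then $I_{a'}(g)+|h|^2\int r^{-1-2a'}dr$.

Let $A=(a^2+\Delta_N)^{1/2}$ on $\cC\oplus\cH$ and $A'=(a'^2+\Delta_N)^{1/2}$ on $\cE$. The minimizers $r^{a\pm A}$ and $r^{a'\pm A'}$ give
\begin{equation}\label{cone}
\begin{gathered}
\Lambda_V=A-a,\qquad\Lambda_0=A+a\ \text{ on }\cC\oplus W_X^\perp,\qquad M_0=1/|2a'|\ \text{ on }W_0,\\
M_V=(A'-a')\Delta_N^{-1},\qquad M_0=(A'+a')\Delta_N^{-1}\ \text{ on }\cE .
\end{gathered}
\end{equation}
For a harmonic mode on $V$ and $\lambda>0$, the minimizer is a multiple of $r^aK_a(\sqrt\lambda r)$, with $K_a$ the modified Bessel function. So $P_V$ acts on $\cH$ as the scalar
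\begin{equation}\label{omega}
\omega(\lambda)=\frac{\sqrt\lambda\,K_{1-a}(\sqrt\lambda)}{K_a(\sqrt\lambda)}\sim
\begin{cases}|2a|,&a<0,\\1/\log\lambda^{-1/2},&a=0,\\\sqrt\lambda,&a=1/2,\end{cases}\qquad\lambda\to0 .
\end{equation}
In every case $\lambda/\omega\to0$.

\begin{lemma}\label{lowenergy}
Let $f$ and $g$ be finite sums of modes, with $f\in\cE\oplus W_Y$. As $\lambda\to0$,
\[
P_Y[g]\to\Lambda_Y[g],\qquad\lambda^{-1}P_Y[f]\to M_Y[f],\qquad P_Y(f,g)=o(\lambda^{1/2}).
\]
\end{lemma}
\begin{proof}
The first limit is an exchange of two infima. For the second, $\lambda^{-1}P_Y[f]\leq M_Y[f]$. Hence $\Pi_Yf$ is bounded in $L^2$ and $d\Pi_Yf\to0$. Any weak limit is a closed extension of $f$, and lower semicontinuity of the norm gives the claim. For the third, let $u$ be a closed extension of $f$. Since $\Pi_Yg$ is orthogonal to forms with zero trace, $P_Y(f,g)=\lambda\langle u,\Pi_Yg\rangle$. Finally, $\lambda\|\Pi_Yg\|^2\leq P_Y[g]-\Lambda_Y[g]\to0$.
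\end{proof}

For $U=U_\e$ or $U_0$, we consider the limiting forms on the following spaces:
\begin{equation}\label{blocks}
\begin{aligned}
\Lambda_U+\Lambda_K&\ \text{ on }\cC\oplus(W_U\cap W_K)^\perp,\qquad&M_U+M_K&\ \text{ on }\cE\oplus(W_U\cap W_K),\\
\Lambda_U+\Lambda_V&\ \text{ on }\cC\oplus W_U^\perp,&M_U+M_V&\ \text{ on }\cE .
\end{aligned}
\end{equation}
Their matrices and determinants are formed as before. Coexact modes are now normalized by $\Lambda_0+\Lambda_V$ and exact modes by $M_0+M_V$, and the spaces are completed accordingly. Put
\begin{equation}\label{PhiPsi}
\Phi=\frac{\Det(\Lambda_\e+\Lambda_K)}{\Det(\Lambda_\e+\Lambda_V)\Det(\Lambda_0+\Lambda_K)},\qquad
\Psi=\frac{\Det(M_\e+M_K)}{\Det(M_\e+M_V)\Det(M_0+M_K)} .
\end{equation}
With $d_0=\dim W_0-\dim W_X$, define
\begin{equation}\label{defF}
F_q=|2a|^{d_0}\Phi\Psi,\quad J_q=0\quad(a\neq0);\qquad\quad F_q=\Phi\Psi,\quad J_q=d_0\quad(a=0).
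\end{equation}

\begin{proposition}\label{Dlimit}
The forms \eqref{blocks} satisfy \eqref{dominate} and are positive definite. For fixed $\e$,
\[
D_q(\e,\lambda)\sim\lambda^{-m_q}\big(\log\lambda^{-1/2}\big)^{-J_q}F_q(\e),\qquad\lambda\to0 .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lowenergy}, $b_j\to(\Lambda_0+\Lambda_V)[\phi_j]$ for coexact modes, and $b_j/\lambda\to(M_0+M_V)[\phi_j]$ for exact modes.

For $P_U+P_K$, use a basis of $\cH$ adapted to $W_U\cap W_K$, and divide the vectors in that subspace by $\lambda^{1/2}$. By Lemma \ref{lowenergy}, the matrix converges entrywise to the direct sum of the two forms in the first line of \eqref{blocks}.

For $P_U+P_V$, divide the basis vectors in $W_U$ by $\omega^{1/2}$. Since $\lambda/\omega\to0$, the matrix converges entrywise to the direct sum of the identity on $W_U$ and the two forms in the second line.

The bounds \eqref{dominate} pass to the limit. So does the lower bound in \eqref{bracket}, which shows that a null vector of any form in \eqref{blocks} is harmonic. There are no harmonic null vectors, by \eqref{positive}, \eqref{cone}, and the constancy of the harmonic component of a closed form.

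Now $(*)$ applies. Since $\Det(\Lambda_0+\Lambda_V)=\Det(M_0+M_V)=1$ and $m_q=\dim(W_0\cap W_K)-\dim(W_X\cap W_K)$, we get $D_q\sim\lambda^{-m_q}\omega^{d_0}\Phi\Psi$. It remains to insert \eqref{omega}.
\end{proof}

\section{The determinant formula}

In this section we assume Theorem \ref{gluing}.

\subsection{The exact identity}\label{sec:identity}
We first dispose of the degrees above $(n-1)/2$. Use a tilde for objects attached to $E\otimes o$. By Lefschetz duality, $*_NW_X^\perp=\tilde W_X$ in complementary degrees. The Hodge star therefore gives $\mathcal R_q=\tilde{\mathcal R}_{n-q}$. Starting from $D_n=\tilde D_{-1}=1$, induction in \eqref{gluingeq} gives $D_q=\tilde D_{n-1-q}$. For $q>(n-1)/2$ we put $F_q=\tilde F_{n-1-q}$ and $J_q=\tilde J_{n-1-q}$, with $J_{-1}=0$. The asymptotic formula of Proposition \ref{Dlimit} then holds in every degree. Since $\Gamma_q=\tilde\Gamma_{n-1-q}$, it will suffice to prove a) and b) for $q\leq(n-1)/2$.

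Recall Cheeger's expansion \cite{ch2}:
\begin{equation}\label{cheeger}
\Tr H_q^{\Omega_0}(t)=\sum_{j=0}^na_jt^{(j-n)/2}-\frac{L_q}2\log t+O(t^{1/2}).
\end{equation}
The logarithmic coefficient can be read off from scaling. If $\varphi(t)$ is the integral of $\tr H_q^{C_N}(t,z,z)$ over $\{r=1\}$, then
\begin{equation}\label{conescale}
\int_{r\leq R}\tr H_q^{C_N}(t,z,z)\,dz=\frac12\int_{t/R^2}^\infty\varphi(\tau)\,\frac{d\tau}\tau,
\end{equation}
and the constant term of $\varphi$ at $\tau=0$ is $L_q$. By Theorem \ref{gluing} with $\e=1$, $\Theta_q$ has an expansion of the form \eqref{cheeger} with the opposite logarithmic term. This proves \eqref{zetaZ}.

Replacing $\Theta_q(t)$ by $\Theta_q(t/\e^2)$ in \eqref{zetaZ} gives $\e^{2s}\zeta_Z^q(s,\e^2\lambda)$. Taking coefficients of $s$, we see that \eqref{gluingeq} says
\begin{equation}\label{massive}
\begin{split}
\log\det(\Delta^q_{\Omega_\e}+\lambda)={}&L_q(\log\e)^2-2p(\e^2\lambda)\log\e+\ell(\e^2\lambda)\\
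&+\log\det(\Delta^q_{\Omega_0}+\lambda)+\log\big(D_qD_{q-1}\big)(\e,\lambda).
\end{split}
\end{equation}
On $\Omega_\e$ and $\Omega_0$ we have $\log\det(\Delta+\lambda)=\dim\ker\Delta\cdot\log\lambda+\log\det\Delta+o(1)$ as $\lambda\to0$. So \eqref{massive} at $\e=1$ and Proposition \ref{Dlimit} prove \eqref{ell}, with $J=J_q+J_{q-1}$ and
\begin{equation}\label{beta}
\beta=\dim\ker\Delta^q_{\Omega_1}-\dim\ker\Delta^q_{\Omega_0}+m_q+m_{q-1}.
\end{equation}
Now fix any $\e$ and let $\lambda\to0$ in \eqref{massive}. We have $\ell(\e^2\lambda)=\ell(\lambda)+2\beta\log\e+o(1)$. Since $\dim\ker\Delta^q_{\Omega_\e}$ does not depend on $\e$, the divergent terms cancel. What remains is \eqref{exact}.

Let us compare our definitions with those of \cite{s1,gs}. By \eqref{conescale}, the renormalized heat trace used there is $\Theta_q(t)-\frac12L_q\log t$ plus a constant. The regularized Mellin transforms of $1$ and $\log t$ vanish. If the renormalized trace is polyhomogeneous at infinity, then \eqref{ell} forces $\Theta_q(t)=\beta+O(t^{-\delta})$ for some $\delta>0$. In that case $\zeta_Z^q(s,\lambda)-\beta\lambda^{-s}$ converges near $s=0$ to the renormalized zeta function. Its coefficients of $s^0$ and $s^1$ are thus $p(0)-\beta$ and $-\ell_0$.

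\subsection{Propagation along the neck}
Let $q\leq(n-1)/2$. By scaling, on $\cC\oplus W_X^\perp$ we have
\[
\Lambda_\e[f]=\min_{g(1)=f}\big\{\e^{-2a}\Lambda_X[g(\e)]+I_a(g)\big\},
\]
with the integral taken over $[\e,1]$. Put $G_\e=(\Lambda_\e+A-a)^{-1}$ on this space.

\begin{lemma}\label{transfer}
For $0<\e\leq1$, we have $\displaystyle G_\e=\e^AG_1\e^A+\int_\e^1r^{2A}\,\frac{dr}r$.
\end{lemma}
\begin{proof}
Write the minimizer as $g=r^ay$. It satisfies $(r\partial_r)^2y=A^2y$, with $rg'=\Lambda_Xg$ at $r=\e$ and $g'=\Lambda_\e g$ at $r=1$. Let $x=(r\partial_r+A)y$. The equation gives $x(r)=r^Ax(1)$. The boundary conditions give $y(\e)=G_1x(\e)$ and $y(1)=G_\e x(1)$. Now integrate $r\partial_r(r^Ay)=r^{2A}x(1)$ from $\e$ to $1$.
\end{proof}

The same argument applies to closed forms. Let $G_\e'$ be the inverse of the form $g\mapsto(M_\e+M_V)[\Delta_N^{1/2}g]$ on $\cE$. Then Lemma \ref{transfer} holds for $G_\e'$, with $A'$ in place of $A$.

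Put $W=W_X\cap W_K$. For $g\in\cE$ and $h\in W$, completing the square gives
\begin{equation}\label{square}
M_\e[\Delta_N^{1/2}g+h]+M_V[\Delta_N^{1/2}g]=(G_\e')^{-1}[g-\Xi_\e h]+\Upsilon_\e[h].
\end{equation}
Here $\Xi_\e h$ is the minimizing $g$, and $\Upsilon_\e[h]$ is the minimum. To find them, we minimize
\[
\e^{-2a'}M_X[\Delta_N^{1/2}g(\e)+h]+I_{a'}(g)+|h|^2\int_\e^1r^{-1-2a'}dr
\]
over paths $g$ on $[\e,\infty)$. By scaling, the minimizer is $g(r)=(r/\e)^{a'-A'}\Xi_1h$. Hence
\begin{equation}\label{XiUps}
\Xi_\e=\e^{A'+|a'|}\,\Xi_1,\qquad\Upsilon_\e=\e^{2|a'|}\Upsilon_1+\frac{1-\e^{2|a'|}}{2|a'|}.
\end{equation}

\subsection{The convergent expansion}
The form $\Lambda_\e$ annihilates $W_X\ominus W$, and $\Lambda_K$ is positive definite there. Eliminate this block in $\Det(\Lambda_\e+\Lambda_K)$. This produces a factor independent of $\e$, and replaces $\Lambda_K$ by its Schur complement $\hat\Lambda_K$ on $\cC\oplus W_X^\perp$. Therefore
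\begin{equation}\label{Phidet}
\Phi=\mathrm{const}\cdot\det(1+G_\e B),\qquad B=\hat\Lambda_K-\Lambda_V .
\end{equation}
Next, $M_\e+M_K$ is the form \eqref{square} plus $B'=M_K-(M_V\oplus0)$. The substitution $\mathcal U_\e(g,h)=(g+\Xi_\e h,h)$ has determinant one, so
\begin{equation}\label{Psidet}
\Psi=\mathrm{const}\cdot\det\big((1\oplus\Upsilon_\e)+(G_\e'\oplus1)\,\mathcal U_\e^*B'\mathcal U_\e\big).
\end{equation}

Consider the Banach algebra of series $\sum C_{\gamma,i}\e^\gamma(\log\e)^i$, with $\gamma\in\Gamma_q$ and norm $\sum|C_{\gamma,i}|$. By Lemma \ref{transfer} and \eqref{XiUps}, the matrix entries of $G_\e$, $G_\e'$, $\Xi_\e$ and $\Upsilon_\e$ in the normalized bases are uniformly bounded in this algebra. By \eqref{dominate}, the entries of $B$ and $B'$ are at most $C\theta_i\theta_j$, where we set $\theta_j=1$ for harmonic basis vectors.

Each matrix in \eqref{Phidet} and \eqref{Psidet} is thus $1+(t_{ij})$, with $\|t_{ij}\|\leq C\theta_j$. Conjugating by $\operatorname{diag}(\theta_j^{1/2})$ does not change the principal minors, and makes $\|t_{ij}\|\leq C(\theta_i\theta_j)^{1/2}$. The sum of the norms of all terms in the expansion of the determinant is then at most $\prod_i(1+\sum_j\|t_{ij}\|)<\infty$. So $\Phi$ and $\Psi$ belong to the algebra.

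A logarithm occurs only in the rows of $G_\e$ belonging to $\ker A$, and it occurs linearly. There are $d_0$ such rows if $a=0$, and none otherwise. This proves part a) of Theorem \ref{main}.

\subsection{The leading term}\label{sec:leading}
By Lemma \ref{transfer}, \eqref{square} and \eqref{XiUps}, $M_\e\to M_0$ entrywise on $\cE\oplus W$ as $\e\to0$. If $a\neq0$, let $S=\sqrt{2A}\,G_1\sqrt{2A}-1$, which is bounded on $L^2$. Lemma \ref{transfer} becomes
\begin{equation}\label{Seps}
\sqrt{2A}\,G_\e\sqrt{2A}=1+\e^AS\e^A .
\end{equation}
Since $A\geq|a|$, inversion gives
\begin{equation}\label{firstorder}
(2A)^{-1/2}(\Lambda_\e-\Lambda_0)(2A)^{-1/2}=-\e^AS\e^A+O(\e^{4|a|}).
\end{equation}
If $a=1/2$, then $W_0=W_X$, and $(*)$ gives $F_q\to1$, as claimed.

Now let $a\leq0$. Put $\sigma=\e^{2|a|}$ if $a<0$, and $\sigma=1/|\log\e|$ if $a=0$. We claim that
\begin{equation}\label{claim}
\Lambda_\e-\Lambda_0=O(\sigma)\text{ entrywise},\qquad\sigma^{-1}\Lambda_\e\to\Capa\text{ on }\cH,\qquad\ker\Capa=W_X .
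\end{equation}
If $a=0$, the matrix of $G_\e$ is the direct sum of $1$ on $\cC$ and $|\log\e|+O(1)$ on $W_X^\perp$, up to a positive power of $\e$ in norm. Inverting it gives \eqref{claim}.

If $a<0$, the first statement follows from \eqref{firstorder}. The number $\sigma^{-1}\Lambda_\e[h]$ is the least energy on $Z\setminus\{r>1/\e\}$ with trace $h$, and this decreases to $\Capa[h]$. In particular $\Capa$ annihilates $W_X$. For $0\neq h\in W_X^\perp$, formula \eqref{firstorder} identifies the limit as $4a^2(|h|^2/|2a|-\langle G_1h,h\rangle)$. Moreover
\[
\langle G_1h,h\rangle=\max_g\big\{2\operatorname{Re}\langle g,h\rangle-\langle(A-a)g,g\rangle-\Lambda_X[g]\big\}\leq|h|^2/|2a| .
\]
Equality would force $g=h/|2a|$ and $\Lambda_X[h]=0$, contrary to \eqref{positive}. This proves \eqref{claim}.

Let $W'=W_K\ominus W$. It has dimension $m_q$ and is annihilated by $\Lambda_0+\Lambda_K$. Dividing its basis vectors by $\sigma^{1/2}$, and using \eqref{claim} and $(*)$, we find
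\[
\Det(\Lambda_\e+\Lambda_K)\sim\sigma^{m_q}\det(\Capa|_{W'})\,\Det(\Lambda_0+\Lambda_K).
\]
In the same way, $\Det(\Lambda_\e+\Lambda_V)$ tends to $|2a|^{d_0}$ if $a<0$, and is asymptotic to $\sigma^{d_0}$ if $a=0$.

By $(*)$ again, $\Psi$ tends to the ratio of the determinants of $M_0+M_K$ on $\cE\oplus W$ and on $\cE\oplus W\oplus W'$. This ratio is $1/\det\Gr$, where $\Gr$ is the Schur complement on $W'$:
\[
\Gr[h]=\min\{\|u\|^2:u\in\cD(\Omega_0),\ du=0,\ h_u\in h+W\}.
\]
The minimizers are harmonic. They form the orthogonal complement in $\ker\Delta^q_{\Omega_0}$ of $\{u:h_u\in W\}$, which is the kernel of $u\mapsto\Capa[h_u]$. Hence
\begin{equation}\label{cq}
c_q=\det(\Capa|_{W'})/\det\Gr .
\end{equation}
So $F_q\sim c_q\e^{2|a|m_q}$ if $a<0$, and $F_q\sim c_q|\log\e|^{d_0-m_q}$ if $a=0$. In the first case $2|a|m_q=\gamma_q$, and in the second $d_0-m_q=\kappa_q$. Theorem \ref{main} is proved.

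\subsection{Proof of Theorem \ref{scalar}}
Here $\cE=0$, and $W_X=W_K=\cH$ consists of the constants. Thus $\Psi=\Vol\Omega_\e/\Vol\Omega_0=1+v\e^n$. Put $S_\e=\e^AS\e^A$. By \eqref{Seps}, the matrices of $\Lambda_\e+\Lambda_V$, $\Lambda_0+\Lambda_K$ and $\Lambda_0+\Lambda_V$ are $(1+S_\e)^{-1}$, $(1+T)^{-1}$ and $1$. In particular $S$ and $T$ are trace class, and
\[
\Phi=\det\Big((1+S_\e)\big[(1+S_\e)^{-1}+(1+T)^{-1}-1\big](1+T)\Big)=\det(1-S_\e T).
\]
This gives the identity. The expansion follows because $\e^{-2\nu_1}S_\e\to\pi S\pi$ in norm.

For optimality, multiply the metrics of $Z$ and $\Omega_0$ by $e^{-2k\psi}$, where $\psi\geq0$ is smooth and vanishes exactly on the conic regions. Let $k\to\infty$. Since $n\geq3$, the Dirichlet energy of a fixed function outside those regions tends to zero. Hence $\Lambda_X$ and $\Lambda_K$ decrease to the diagonal forms of their collars with a free far end.

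On nonconstant modes these limits are strictly smaller than $A+a$ and $A-a$ respectively, because the minimizers on $U_0$ and $V$ carry energy outside the collars. So $\pi S\pi$ and $\pi T\pi$ tend to positive multiples of $\pi$. At the same time $\Vol X\to(1-2^{-n})n^{-1}\Vol N$, so $v$ becomes negative. For large $k$ the two leading coefficients are both negative, and they cannot cancel even when $2\nu_1=n$. \qed

\section{The gluing identity}

We now prove Theorem \ref{gluing}. Each piece $Y$ lies in one space $\Sigma_Y^+\in\{\Omega_\e,C_N\}$ and one space $\Sigma_Y^-\in\{\Omega_0,\e Z\}$. Denote their Laplacians by $\Delta_Y^\pm$, and the corresponding sums of Dirichlet-to-Neumann forms by $Q_Y^\pm$.

\subsection{Localization of the heat operators}\label{sec:local}
Let $\chi$ be a radial cutoff, equal to $1$ near $Y$ and supported in the common part of $\Sigma_Y^\pm$. Duhamel's formula gives
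\[
1_Y\big(e^{-t\Delta_Y^+}-e^{-t\Delta_Y^-}\big)1_Y=\int_0^t1_Ye^{-(t-s)\Delta_Y^-}[\Delta,\chi]e^{-s\Delta_Y^+}1_Y\,ds .
\]
The commutator is supported in a compact annulus at positive distance from $Y$. Let $\psi$ be a cutoff to a slightly larger annulus of the same kind. By finite propagation speed \cite{cgt} and the spectral theorem, $\|\psi\Delta^ke^{-s\Delta}1_Y\|$ is $O(s^\infty)$ as $s\to0$ and bounded for $s\geq1$, for every $k$.

Interior elliptic estimates give the same bounds for the Hilbert--Schmidt norms of $1_Ye^{-s\Delta}\psi$ and $[\Delta,\chi]e^{-s\Delta}1_Y$. So the left side is trace class, with trace norm $O(t^\infty)$ at $0$ and $O(t)$ at $\infty$.

The cases $Y=U_0$ and $Y=V$ show that \eqref{theta} exists. Since the Laplacian on $C_N$ is homogeneous under dilations, the corresponding quantity for $\e Z$ is $\Theta_q(t/\e^2)$. Thus $\mathcal R_q$ is the sum of the four traces above. This proves the stated bounds, and
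\begin{equation}\label{laplace}
\int_0^\infty\mathcal R_q(\e,t)e^{-\lambda t}dt=\sum_Y\Tr\,1_Y\big((\Delta_Y^++\lambda)^{-1}-(\Delta_Y^-+\lambda)^{-1}\big)1_Y .
\end{equation}

\subsection{The resolvent}
Let $\Sigma$ be one of the four spaces. Consider the inclusion $\iota:\cD^q(\Sigma)\to L^2$ and the map $d:\cD^{q-1}(\Sigma)\to L^2$. Write $\dagger$ for adjoints with respect to $\|\cdot\|_\lambda$. Then $\iota\iota^\dagger=(d^*d+\lambda)^{-1}$ and $dd^\dagger=dd^*(dd^*+\lambda)^{-1}$. Checking separately on the closure of the range of $d$ and on its complement, we obtain
\begin{equation}\label{resolvent}
(\Delta^q+\lambda)^{-1}=\iota\iota^\dagger-\lambda^{-1}dd^\dagger .
\end{equation}

Fix an inner product on $\mathfrak T$ in which the modes are orthogonal, and regard the forms $P_Y$ and $Q$ as operators. The space $\cD(\Sigma)$ is the orthogonal sum of three subspaces: the forms with zero trace on each of its two pieces, and the glued minimizers $\Pi f$. The projection onto the last is $\Pi Q^{-1}\Pi^\dagger$. For $\mathcal T=\iota$ or $d$, it follows that $1_Y\mathcal T\mathcal T^\dagger1_Y$ equals
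\[
(\mathcal T\Pi_Y)\,Q^{-1}(\mathcal T\Pi_Y)^*
\]
plus an operator which depends only on $Y$.

The operator $P_Y$ is a Schur complement of a coercive family which is affine in $\lambda$. It is therefore smooth in $\lambda$, and
\[
(\iota\Pi_Y)^*(\iota\Pi_Y)=\dot P_Y,\qquad(d\Pi_Y)^*(d\Pi_Y)=P_Y-\lambda\dot P_Y,
\]
where the dot denotes $\partial_\lambda$. Put $\mathcal G_Y=(Q_Y^+)^{-1}-(Q_Y^-)^{-1}$, which is trace class by \eqref{dominate}. By \eqref{resolvent}, the right side of \eqref{laplace} is
\begin{equation}\label{threeterms}
\sum_Y\Tr\dot P_Y^q\mathcal G_Y^q+\sum_Y\Tr\dot P_Y^{q-1}\mathcal G_Y^{q-1}-\lambda^{-1}\Tr\sum_YP_Y^{q-1}\mathcal G_Y^{q-1}.
\end{equation}

\subsection{Proof of Theorem \ref{gluing}}
Grouping the terms by spaces instead of pieces gives $\sum_YP_Y\mathcal G_Y=1+1-1-1=0$. So the last term of \eqref{threeterms} vanishes.

We claim that $\sum_Y\Tr\dot P_Y\mathcal G_Y=\partial_\lambda\log D$ in each degree. If all forms are restricted to the first $k$ modes, this is the formula for the derivative of a finite determinant, regrouped in the same way. Let $k\to\infty$. The finite ratios of determinants tend to $D$. The inverses of the restricted $Q_Y^\pm$ converge strongly and boundedly, by coercivity. The restrictions of $Q_Y^--Q_Y^+$ converge in trace norm. Hence the traces converge, with bounds locally uniform in $\lambda$, and integration in $\lambda$ proves the claim.

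The two sides of \eqref{gluingeq} thus have the same derivative. Both tend to zero as $\lambda\to\infty$, by \eqref{Dinfty}, so they are equal. \qed

\section{Asymptotically conic convergence}\label{sec:ac}

We prove Theorem \ref{ac} by approximating with exactly conic metrics. We may assume $\delta\leq1$.

\subsection{Rescaling}\label{sec:rescale}
We first check that \eqref{asympt} holds whenever $\Omega_0$ and $Z$ are exactly conic near the tip and near infinity, whatever the radii. The relation $\zeta_{cZ}(s,\lambda)=c^{2s}\zeta_Z(s,c^2\lambda)$ shows that $\mathcal M_q(\e)=\log\det\Delta^q_{\Omega_0}+\log\det\Delta^q_{\e Z}$. Also, $c_k\e^{\gamma_k}$ is the constant $c_k$ of the pair $(\Omega_0,\e Z)$. So, up to $o(1)$, the right side of \eqref{asympt} is unchanged when $(Z,\e)$ is replaced by $(cZ,\e/c)$.

Now multiply all lengths in $\Omega_0$ and $\e Z$ by $c$. The left side of \eqref{asympt} changes by $-2\zeta^q_{\Omega_\e}(0)\log c$. By \eqref{cq}, the right side changes by
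\[
-2\big(\zeta^q_{\Omega_0}(0)+\zeta^q_{\e Z}(0)+m_q+m_{q-1}\big)\log c+o(1).
\]
The two coefficients of $\log c$ agree, by \eqref{beta} and the estimate $\mathcal R_q=O(t^\infty)$. These two rescalings reduce any radii to those used so far.

\subsection{Stability}
Write $\tr H_q(t,z,z)\,dz\sim\sum_ju_jt^{(j-n)/2}$ for the local heat densities. Let $\Sigma$ be closed, or exactly conic near its tip or near infinity. Consider metrics $g$ and $g'$ on $\Sigma$ which agree outside a compact subset $\mathcal B$ of the smooth part. We call $g'$ a \emph{perturbation of size $\eta$ at scale $\rho$} if $\eta$ is small and, on a fixed model neighborhood of $\mathcal B$, the metric $\rho^{-2}g$ lies in a fixed $C^\infty$-compact family and $\eta^{-1}\rho^{-2}(g'-g)$ lies in a fixed $C^\infty$-bounded family.

\begin{lemma}[Stability Lemma]\label{stability}
For such a perturbation, put
\[
\vartheta(t)=\Tr\big(e^{-t\Delta^q_{g'}}-e^{-t\Delta^q_g}\big),\qquad\xi_j=\rho^{j-n}\int\big(u_j(g')-u_j(g)\big).
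\]
Then $|\xi_j|\leq C\eta$ for $j\leq n$, and
\[
\Big|\vartheta(t)-\sum_{j=0}^n\xi_j(t/\rho^2)^{(j-n)/2}\Big|\leq C\eta\min(1,\sqrt t/\rho),\qquad\int_{\rho^2}^\infty|\vartheta(t)|\frac{dt}t\leq C\eta .
\]
The constant depends only on the model families, and not on the rest of $\Sigma$. In particular, if $\Sigma$ is closed, then $\log\det\Delta^q$ changes by $-2\xi_n\log\rho+O(\eta)$.
\end{lemma}

No lower bound for the positive spectrum is needed here. The proof is in the Appendix.

Let $\chi(r)$ be a cutoff equal to $0$ for $r\leq1$ and $1$ for $r\geq2$. For $R$ a large power of $2$, put
\[
g_0^R=g_0+(1-\chi(Rr))(g_C-g_0),\qquad g_Z^R=g_Z+\chi(r/R)(g_C-g_Z).
\]
Denote the resulting spaces by $\Omega_0^R$ and $Z^R$. Passing from $R$ to $2R$ is a perturbation of size $R^{-\delta}$, at scale $1/R$ on $\Omega_0$ and at scale $R$ on $Z$.

\subsection{The limiting determinants}
The quasi-isometry constants between $g_0^R$ and $g_0$ tend to $1$. The positive eigenvalues of $d^*d$ are min-max values of $\|du\|^2/\operatorname{dist}(u,\ker d)^2$, so their ratios tend to $1$ uniformly, as in \cite{do}. Hence the heat traces converge. The difference of the heat traces of $g_0$ and $g_0^R$ is therefore a sum of functions $\vartheta$ over the dyadic scales $\rho\leq1/R$, with $\eta=\rho^\delta$. By Lemma \ref{stability}, for $t\leq1$ it has the form
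\[
\sum_{j=0}^na_j^R\,t^{(j-n)/2}+O(R^{-\delta/2}t^{\delta/4}),\qquad a_j^R=O(R^{-\delta}).
\]
Its norm in $L^1([1,\infty),dt/t)$ is $O(R^{-\delta})$. So the determinant for $g_0$ is defined, and it is the limit of $\det\Delta^q_{\Omega_0^R}$.

On $(Z,g_Z)$, we define $\Theta_q$ by subtracting
\[
\sum_{j<n}t^{(j-n)/2}\int_{1\leq r\leq R}\big(u_j(g_Z)-u_j(g_C)\big)
\]
inside the limit \eqref{theta}. We do the same on each $Z^R$. Adding negative powers of $t$ to $\Theta_q$ changes $p$ and $\ell$ only by $o(1)$ as $\lambda\to0$. The resulting $\zeta^q_Z(0)$ and $\det\Delta^q_Z$ are thus consistent with the earlier definition, and with finite-part renormalization.

For fixed $t$, the local heat expansion at scale $r$ shows that the new integrand is $O(r^{-n-\delta})$, uniformly for $g_Z$ and all $g_Z^R$. The heat kernels of $Z^R$ converge pointwise to that of $Z$, by finite propagation speed. So the limit exists, and $\Theta_q^{Z^R}(t)\to\Theta_q^Z(t)$.

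Consequently $\Theta_q^Z-\Theta_q^{Z^R}$ is the sum of $\vartheta-\sum_{j<n}\xi_j(t/\rho^2)^{(j-n)/2}$ over dyadic $\rho\geq R$, with $\eta=\rho^{-\delta}$. By Lemma \ref{stability}, it equals $\sum_\rho\xi_n(\rho)+O(R^{-\delta}\sqrt t)$ for $t\leq1$. Its norm in $L^1([1,\infty),dt/t)$ is $O(R^{-\delta}\log R)$. It follows that \eqref{zetaZ} and \eqref{ell} hold for $g_Z$, with the same $\beta$ and $J$ as for $Z^R$, and that
\begin{equation}\label{Zlimit}
\zeta_Z^q(0)-\zeta_{Z^R}^q(0)=\sum_{\rho\geq R}\xi_n(\rho)=O(R^{-\delta}),\qquad\det\Delta^q_{Z^R}\to\det\Delta^q_Z .
\end{equation}

Finally, the forms $\Capa$ and $\Gr$ in \eqref{cq} are infima of $L^2$ norms over sets which do not depend on the metric. So the constants $c_k$ of $(\Omega_0^R,Z^R)$ converge to those of $(g_0,g_Z)$. The constants $L_q$, $\gamma_k$ and $\kappa_k$ do not depend on $R$.

\subsection{Proof of Theorem \ref{ac}}
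If $8\e R^2\leq1$, the metrics $g_0^R$ and $\e^2g_Z^R$ glue to a metric $g_\e^R$ on $\Omega_\e$. Put
\[
\mathcal L(\e,R)=\log\det\Delta^q_{g_\e^R}+2\zeta^q_{Z^R}(0)\log\e .
\]
Passing from $g_\e^R$ to $g_\e^{2R}$ takes two perturbations of size $R^{-\delta}$. The one at scale $1/R$ changes $\log\det\Delta^q$ by $O(R^{-\delta}\log R)$. The one at scale $\e R$ changes it by $-2\xi_n\log\e+O(R^{-\delta}\log R)$. Since $\xi_n$ is local and scale invariant, \eqref{Zlimit} shows that it equals $\zeta^q_{Z^{2R}}(0)-\zeta^q_{Z^R}(0)$. Hence, uniformly in $\e$,
\[
|\mathcal L(\e,2R)-\mathcal L(\e,R)|\leq CR^{-\delta}\log R .
\]

Let $R(\e)\asymp\e^{-1/2}$ be the largest admissible $R$. By hypothesis, $g_\e-g_\e^{R(\e)}=\mathcal O(\e^{\delta/2})$ everywhere. A dyadic partition of unity splits this difference into $O(|\log\e|)$ perturbations of size $\e^{\delta/2}$, at scales between $\e$ and $1$. By Lemma \ref{stability}, the logarithms of the two determinants differ by $O(\e^{\delta/2}|\log\e|^2)$. Summing the previous estimate and using \eqref{Zlimit}, we obtain
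\[
\limsup_{\e\to0}\big|\log\det\Delta^q_{g_\e}+2\zeta_Z^q(0)\log\e-\mathcal L(\e,R)\big|\leq CR^{-\delta}\log R .
\]
For fixed $R$, formula \eqref{asympt} applies to $g_\e^R$ by Section \ref{sec:rescale}. Letting $R\to\infty$ proves the theorem. \qed

\appendix
\section{Proof of the Stability Lemma}

By scaling we may take $\rho=1$. Put $g_\tau=g+\tau(g'-g)$ and $\varsigma=*^{-1}\partial_\tau*$. The endomorphism $\varsigma$ is supported in $\mathcal B$ and has size $O(\eta)$. The domain of $\Delta$ does not depend on $\tau$, and $\partial_\tau d^*=[d^*,\varsigma]$. Since $\partial_\tau\Delta$ is compactly supported in the smooth part, Duhamel's formula shows that $\partial_\tau e^{-t\Delta}$ is trace class. Commuting $d$ and $d^*$ with the heat operator, as in \cite{rs}, gives
\begin{equation}\label{variation}
\begin{split}
\vartheta(t)=-t\int_0^1\big(&\Tr_q\varsigma\,dd^*e^{-t\Delta}-\Tr_{q-1}\varsigma\,d^*de^{-t\Delta}\\
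&+\Tr_{q+1}\varsigma\,dd^*e^{-t\Delta}-\Tr_q\varsigma\,d^*de^{-t\Delta}\big)\,d\tau,
\end{split}
\end{equation}
where the subscripts are form degrees.

For $t\leq1$, insert the local expansion of the heat kernel and its derivatives on $\mathcal B$. By finite propagation speed, its remainder is controlled by the geometry near $\mathcal B$ alone. We find that $\vartheta$ has an expansion in $t^{(j-n)/2}$, $0\leq j\leq n$, with coefficients $O(\eta)$ and remainder $O(\eta\sqrt t)$. The argument of Section \ref{sec:local} shows that the complement of a neighborhood of $\mathcal B$ contributes $O(t^\infty)$ to $\vartheta$. So these coefficients are the $\xi_j$.

For $t\geq1$ we use positivity. The operators $dd^*e^{-t\Delta}$ and $d^*de^{-t\Delta}$ are nonnegative, and their sum is $\Delta e^{-t\Delta}$. Let $y_\tau(t)=\Tr1_{\mathcal B}e^{-t\Delta}$, summed over all degrees. Then \eqref{variation} gives
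\[
|\vartheta(t)|\leq C\eta\int_0^1\big(-t\,y_\tau'(t)\big)\,d\tau .
\]
By the spectral theorem, $y_\tau$ is positive and decreasing, and $-ty_\tau'(t)\leq Cy_\tau(t/2)$. The local expansion bounds $y_\tau(1/2)$. Therefore $|\vartheta(t)|\leq C\eta$ for $t\geq1$, and
\[
\int_1^\infty|\vartheta(t)|\,\frac{dt}t\leq C\eta\sup_\tau y_\tau(1)\leq C\eta .
\]

Finally, let $\Sigma$ be closed and restore the scale $\rho$. The two Laplacians have kernels of equal dimension, so their zeta functions differ by
\[
\rho^{2s}\cdot\frac1{\Gamma(s)}\int_0^\infty\vartheta(\rho^2t)\,t^{s-1}dt .
\]
By the estimates just proved, the second factor has value $\xi_n$ and derivative $O(\eta)$ at $s=0$. This gives the last assertion. \qed

\end{document}
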